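# Necessary and sufficient conditions for stabilization of solutions of higher order evolution inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kon'kov and Shishkov proved that non-negative solutions of $\sum_{|\alpha|=m}\partial^\alpha a_\alpha(x,t,u)-u_t\ge f g(u)$, where $|a_\alpha|\le Au^p$ and $p\ge1$, tend to zero in $L^1_{\rm loc}$ if $g$ satisfies a Keller–Osserman condition and $f\to\infty$ as $t\to\infty$. We prove their conjecture that the Keller–Osserman condition is necessary. We also show that $f\to\infty$ can be replaced by a positive lower bound on $f$ if $g$ satisfies an integral condition at zero. This condition is necessary too, except possibly when $n=1$, $m\ge3$ and $p>1$. For $m\ge3$ it is strictly weaker than the usual Fujita–Dini condition.

## 1. Introduction

Let $m,n\ge1$ be integers, $p\ge1$ and $A>0$. For $a=(a_\alpha)_{|\alpha|=m}$ write $\operatorname{Div}a=\sum_{|\alpha|=m}\partial_x^\alpha a_\alpha$ and $|a|=\max_\alpha|a_\alpha|$. We study

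$$\operatorname{Div}a(x,t,u)-u_t\ge f(x,t)g(u)\quad\text{in }\mathbb R^n\times(0,\infty),\qquad |a(x,t,\zeta)|\le A\zeta^p, \tag{1}$$

where the $a_\alpha$ are Carathéodory functions and $f$ is measurable.

A *solution* is a non-negative $u\in L^p_{\rm loc}$ with $fg(u)\in L^1_{\rm loc}$ that satisfies (1) in distributions. No ellipticity, initial condition or growth condition is assumed. A solution *stabilizes* if

$$\lim_{t\to\infty}\ \operatorname*{ess\,sup}_{T>t}\int_{B_R}u(x,T)\,dx=0\quad\text{for every }R>0.$$

Put

$$f_\infty=\inf_{R>0}\ \lim_{t\to\infty}\ \operatorname*{ess\,inf}_{B_R\times(t,\infty)}f .$$

### Known results

Kon'kov and Shishkov [1, Theorem 2.1] proved that every solution stabilizes if $f_\infty=\infty$, the function $g(\zeta^{1/p})$ is convex, non-decreasing and positive for $\zeta>0$, and

$$\int_1^\infty g^{-1/m}(\zeta)\,\zeta^{p/m-1}\,d\zeta<\infty. \tag{KO}$$

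They showed that (KO) is sharp for power and logarithmic examples, and conjectured that it is necessary [1, Remark 2.2].

Their sequel [2] treats $0<p<1$. It again assumes $f\to\infty$ for stabilization. When $f$ is only bounded below, it obtains boundedness in $L^1_{\rm loc}$. I know of no earlier stabilization theorem for the class (1) with bounded $f$.

A related problem is $u_t-\operatorname{Div}a\ge g(|u|)$ with non-negative initial data. By [3, Theorem 2], under convexity assumptions and growth conditions at infinity including (KO), it has only the trivial global solution if

$$\int_0^1 g(\zeta)\,\zeta^{-1-p-m/n}\,d\zeta=\infty. \tag{2}$$

For the heat operator, this Fujita–Dini condition is necessary and sufficient by Laister and Sierżęga [5]. A stationary analogue is in [4].

### New results

Unless stated otherwise, we assume:

**(G)** $g(0)=0$, and $q(\zeta)=g(\zeta)/\zeta^p$ is positive, continuous and non-decreasing on $(0,\infty)$.

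Convexity is not required. Set

$$h(\zeta)=\frac{g(\zeta)}{\zeta},\qquad \omega(\zeta)=\frac{g(\zeta)}{\zeta^{p+m/n}},\qquad D=m+n(p-1),$$

$$\Gamma(\rho)=\begin{cases}\omega(\rho),& m\le2,\\[4pt] \displaystyle\inf_{\sigma>0}\Big\{\rho^{-2/n}q(\sigma)^{2/m}+\frac{h(\rho)}{h(\sigma)}\Big\},& m\ge3.\end{cases}$$

Our condition at zero is

$$\int_0^1\Gamma(\rho)\,\frac{d\rho}{\rho}=\infty. \tag{D}$$

**Theorem 1.** Assume (KO). Every solution of (1) stabilizes if either

- (a) $f_\infty=\infty$, or
- (b) $f_\infty>0$ and (D) holds.

The proof uses (1) only where $f>0$, so it also applies to any nonlinearity that dominates $g$.

In particular, part (a) contains the theorem of [1]. If $g(\zeta^{1/p})$ is convex and $g(0)=0$, then (G) holds. If $g(0)>0$, use the minorant $\zeta^p\inf_{\sigma\ge\zeta}g(\sigma)\sigma^{-p}$. By convexity it is at least $g(\zeta)-g(0)\ge g(\zeta)/2$ for large $\zeta$, so it satisfies (G) and (KO).

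**Theorem 2.** Suppose (KO) fails. Let $P$ be a real homogeneous polynomial of degree $m$, and let $P(\xi_0)=1$. Let $f_0\ge0$ be any locally bounded function on $[0,\infty)$. Then

$$P(\partial_x)u^p-u_t\ge f_0(t)g(u)$$

has a positive classical solution with $u\ge1$ on $\{x\cdot\xi_0\ge0\}\times(0,\infty)$.

Thus no growth of $f$ in time can replace (KO). This proves the conjecture of [1]. The case $g(0)>0$ of the conjecture is covered at the end of Section 5.

Call the case $n=1$, $m\ge3$, $p>1$ *exceptional*.

**Theorem 3.** Suppose that either

- (a) (D) fails and the case is not exceptional, or
- (b) $m\ge3$ and $\int_0^1\omega^{\theta_0}\,d\rho/\rho<\infty$, where $\theta_0=2/(m+2+(n+2)(p-1))$.

Then for all $A,\kappa>0$ there are coefficients $a_\alpha=c_\alpha(x,t)\zeta^p$ with $|c_\alpha|\le A$ for which (1), with $f\equiv\kappa$, has a bounded solution that does not stabilize.

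Outside the exceptional case we therefore have a complete criterion:

> All solutions of all inequalities (1) with $f_\infty>0$ stabilize if and only if (KO) and (D) hold.

The necessity of (D) concerns the class of operators, not each individual operator. Condition (D) usually takes a simple form.

**Proposition 4.** Let $m\ge3$ and $\theta=\dfrac{2D}{m(D+2)}$. Then $\Gamma\ge\min\{1,\omega^{2/m}\}$. If $p=1$, or if $\omega$ is non-decreasing near $0$, then (D) is equivalent to

$$\int_0^1\omega(\rho)^\theta\,\frac{d\rho}\rho=\infty .$$

Here $\theta<1$, and $\theta=2/(m+2)$ when $p=1$. Condition (2) corresponds to the exponent $1$.

**Examples.** Consider all inequalities (1) with $f_\infty>0$.

1. Let $g=\zeta^\lambda$ with $\lambda\ge p$. For all $m,n,p$, including the exceptional case, stabilization holds if and only if $p<\lambda\le p+m/n$.

2. Let $g=\zeta^{p+m/n}\log^{-\mu}(e+1/\zeta)$ with $\mu\ge0$. Outside the exceptional case, stabilization holds if and only if
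$$\mu\le1\quad(m\le2),\qquad \mu\le\frac m2+\frac mD\quad(m\ge3).$$
In the exceptional case it holds for $\mu\le m/2+m/D$ and fails for $\mu>(m+3p-1)/2$. I do not settle the range between these values.

Below, $c$ and $C$ denote positive constants whose values may change.

## 2. Proof of Proposition 4

The function $\rho^{m/n}\omega(\rho)$ is non-decreasing, and so is $\rho^{2/n}\Gamma(\rho)$ when $m\ge3$. If $F$ is $\Gamma$ or a positive power of $\omega$, it follows that $F(\rho)\le C\int_\rho^{2^n\rho}F\,d\zeta/\zeta$. Hence

$$\int_0^1F\,\frac{d\rho}\rho<\infty\quad\Longrightarrow\quad F(0+)=0\ \text{ and }\ \sum_{j\ge 0}F(2^{-jn})<\infty. \tag{3}$$

Let $m\ge3$. The two terms in the definition of $\Gamma$ are

$$X=(\sigma/\rho)^{2/n}\omega(\sigma)^{2/m},\qquad Y=(\rho/\sigma)^{D/n}\,\omega(\rho)/\omega(\sigma).$$

If $\sigma\le\rho$ then $Y\ge1$, because $h$ is non-decreasing. If $\sigma\ge\rho$ then $X\ge\omega(\rho)^{2/m}$, because $q$ is non-decreasing. This proves the first claim. Moreover,

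$$(X+Y)^{1+D/2}\ge X^{D/2}Y=\omega(\rho)\,\omega(\sigma)^{D/m-1}. \tag{4}$$

Suppose $p=1$. Then $D=m$, and (4) gives $\Gamma\ge\omega^\theta$. Conversely, if $\int_0^1\omega^\theta d\rho/\rho<\infty$, then $\omega(0+)=q(0+)=0$. For small $\rho$ we can then choose $\sigma$ with $X=\omega(\rho)^\theta$. By (4), also $Y=\omega(\rho)^\theta$, so $\Gamma\le2\omega^\theta$.

Suppose instead that $\omega$ is non-decreasing on $(0,\zeta_0]$, and let $\rho$ be small. For $\sigma\ge\zeta_0$ we have $X\ge1$. For $\rho\le\sigma\le\zeta_0$, (4) gives $X+Y\ge\omega(\rho)^\theta$. Hence $\Gamma\ge\min\{1,\omega^\theta\}\ge c\,\omega^\theta$ near $0$.

Conversely, let $\int_0^1\omega^\theta d\rho/\rho<\infty$. Put

$$\bar\omega(\rho)=\omega(\sqrt\rho)+|\log\rho|^{-2/\theta},\qquad \sigma=\rho\,\bar\omega(\rho)^{-n\theta/D}.$$

For small $\rho$ we have $\rho\le\sigma\le\sqrt\rho$. Therefore $Y\le\bar\omega^\theta$ and $X\le\bar\omega^{2/m-2\theta/D}=\bar\omega^\theta$. Since $\bar\omega^\theta/\rho$ is integrable near $0$, (D) fails. ∎

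## 3. A local estimate

We reverse time and use a formulation that is preserved by weak limits. Write $Q(R,S)=B_R\times(-\infty,S)$, with variables $(x,s)$.

**Definition.** Let $\kappa>0$. A *$\kappa$-triple* in an open subset of $\mathbb R^{n+1}$ consists of Radon measures $v\ge0$, $a=(a_\alpha)$ and $\nu\ge0$ that vanish on $\{s<0\}$ and satisfy

$$v_s+\operatorname{Div}a=\nu, \tag{5}$$

$$v\le\rho\,dx\,ds+\frac{\nu}{\kappa h(\rho)},\qquad \pm a_\alpha\le A\Big(\rho^{p-1}v+\frac{\nu}{\kappa q(\rho)}\Big)\qquad\text{for all }\rho>0. \tag{6}$$

Combining the two inequalities in (6) gives

$$|a_\alpha|\le A\Big(\rho^p\,dx\,ds+\frac{2\nu}{\kappa q(\rho)}\Big). \tag{7}$$

Let $u$ solve (1). Call $T$ *good* if it is a Lebesgue point of $t\mapsto u(\cdot,t)\in L^1(B_k)$ for every integer $k\ge 1$. Almost every $T>0$ is good.

**Lemma 5.** Let $T$ be good and $0<S\le T$. Suppose $f\ge\kappa$ a.e. on $B_R\times(T-S,T)$. For $s>0$ put $v(x,s)=u(x,T-s)$ and $a=a(x,T-s,v)$, and extend both by zero. With $\nu$ defined by (5), this is a $\kappa$-triple in $Q(R,S)$, and $\nu\ge u(\cdot,T)\,dx\otimes\delta_{s=0}$.

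*Proof.* Test the time-reversed inequality with $\varphi(x,s)\eta(s/\varepsilon)$. Here $\varphi\ge0$, and $\eta$ is a smooth non-decreasing function that vanishes near $(-\infty,0]$ and equals $1$ on $[1,\infty)$. Letting $\varepsilon\to0$ gives

$$v_s+\operatorname{Div}a\ge\kappa g(v)+u(\cdot,T)\,dx\otimes\delta_{s=0}.$$

Thus $\nu$ is a non-negative distribution, hence a measure. By monotonicity of $h$ and $q$,

$$\zeta\le\rho+\frac{g(\zeta)}{h(\rho)},\qquad \zeta^p\le\rho^{p-1}\zeta+\frac{g(\zeta)}{q(\rho)}\qquad(\zeta\ge0).$$

These inequalities give (6). ∎

Assume (KO), so that $\Psi(\rho)=\int_\rho^\infty q(\zeta)^{-1/m}\,d\zeta/\zeta$ is finite for every $\rho>0$. The next proof uses the test function method [6, 1].

**Lemma 6.** There are $c_1,C_1>0$, depending only on $m,n,p,A$, with the following property. Let $\Psi(\rho)\le c_1\kappa^{1/m}R$ and $\tau=R^m\rho^{1-p}$. Then every $\kappa$-triple in $Q(2R,2\tau)$ satisfies

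$$\nu(Q(R,\tau))\le C_1R^n\rho .$$

*Proof.* Put $Q_z=Q(zR,z\tau)$ and $I(z)=\nu(Q_z)$. This is finite for $z<2$.

Let $1\le z<z+d\le2$. Test (5) with a non-negative cut-off supported in $Q_{z+d}$ and equal to $1$ on $Q_z\cap\{s\ge-1\}$. With $\Sigma=(Q_{z+d}\setminus Q_z)\cap\{s\ge0\}$, we get

$$I(z)\le \frac{C}{d\tau}\,v(\Sigma)+\frac{C}{(dR)^m}\sum_\alpha|a_\alpha|(\Sigma).$$

Apply (6) and (7) at the level $K\rho$, where $K\ge1$. Since $|\Sigma|\le CR^n\tau$ and $\tau h(K\rho)\ge R^mq(K\rho)$, we obtain

$$I(z)\le C_0d^{-m}\Big(K^pR^n\rho+\frac{I(z+d)-I(z)}{\kappa R^mq(K\rho)}\Big). \tag{8}$$

This inequality does not use the assumption on $\Psi(\rho)$.

Set $\Lambda^m=2^{m+p+1}C_0$ and

$$d_j=2^{-j-1}+\Lambda\big(\kappa R^mq(2^j\rho)\big)^{-1/m},\qquad j\ge1.$$

We have $\sum_{j\ge1}q(2^j\rho)^{-1/m}\le\Psi(\rho)/\log2$. So $\sum d_j\le3/4$ if $c_1=\log2/(4\Lambda)$. Put $z_0=1$ and $z_j=z_{j-1}+d_j$. Inequality (8) with $K=2^j$ gives

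$$I(z_{j-1})\le C2^{j(m+p)}R^n\rho+2^{-m-p-1}I(z_j).$$

Since $I(z_j)\le I(7/4)<\infty$, iteration proves the lemma. ∎

**Proof of Theorem 1(a).** Given $R,\rho>0$, choose $\kappa$ with $\Psi(\rho)\le c_1\kappa^{1/m}R$. Lemmas 5 and 6 give $\int_{B_R}u(x,T)\,dx\le C_1R^n\rho$ for all large good $T$. Since $\rho$ is arbitrary, $u$ stabilizes. ∎

## 4. A Liouville theorem and the proof of Theorem 1(b)

**Theorem 7.** If (KO) and (D) hold, then every $\kappa$-triple in $\mathbb R^{n+1}$ has $\nu=0$.

*Proof.* Assume (KO) and $\nu\ne0$. We show that (D) fails. Constants may depend on $\kappa$.

**Step 1: $\int_0^1\omega\,d\rho/\rho<\infty$.** This step adapts the dyadic argument of [3, 4] to measures and non-convex $g$.

Choose $r_0>0$ and $0<\rho_0\le1$ with $\nu(Q(r_0,r_0^m))\ge2C_0r_0^n\rho_0$. Put $b=\kappa/(2C_0)$, and define

$$r_k=2^kr_0,\qquad \rho_{k+1}=\rho_k\min\big\{1,\,2^{-n}(1+br_k^mq(\rho_k))\big\},\qquad I_k=\nu\big(Q(r_k,r_k^m\rho_k^{1-p})\big).$$

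The times $r_k^m\rho_k^{1-p}$ at least double at each step. If $I_k\ge2C_0r_k^n\rho_k$, then (8) with $z=d=K=1$ gives

$$I_{k+1}\ge I_k\big(1+br_k^mq(\rho_k)\big)\ge2C_0r_{k+1}^n\rho_{k+1}.$$

So $I_k\ge2C_0r_k^n\rho_k$ for all $k$.

Suppose $\rho_k\ge\rho_*>0$ for all $k$. For any fixed $\rho\le\rho_*$, Lemma 6 then gives $I_k\le C_1r_k^n\rho$ for large $k$. This is a contradiction when $\rho$ is small. Hence $\rho_k\to0$.

If $\rho_{k+1}=\rho_k$ for one $k$, the recursion makes the sequence constant from then on. So the minimum is always attained by its second entry. For $y_k=r_k^n\rho_k$ this means

$$y_{k+1}=y_k\big(1+b\,y_k^{m/n}\omega(\rho_k)\big)\le2^ny_k .$$

Since $\rho_{k+1}\ge2^{-n}\rho_k$, we obtain

$$\int_{\rho_{k+1}}^{\rho_k}\omega\,\frac{d\rho}\rho\le C\omega(\rho_k)\le C\int_{y_k}^{y_{k+1}}y^{-1-m/n}\,dy .$$

Summing over $k$ proves Step 1, and hence the theorem for $m\le2$.

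From now on let $m\ge3$. The new ingredient is that $\operatorname{Div}a$ conserves second moments, so a non-negative $v$ can spread only if mass is added. This is related in spirit to Pawula's theorem [8].

**Step 2: weighted estimates.** By Step 1 and (3), $\omega(0+)=q(0+)=0$. For large $k$ choose $\sigma_k$ with $q(\sigma_k)=2^{-mk}$. Then $\sigma_k$ decreases to $0$, and $2^{-nk}\le\sigma_k\le1$ for large $k$.

For a constant $L\ge1$ to be fixed, put

$$R_k=L^{1/m}2^k,\qquad \tau_k=R_k^m\sigma_k^{1-p}=\frac{L}{h(\sigma_k)} .$$

Then $\tau_{k+1}\ge2\tau_k$ and $R_k^m\le\tau_k\le L2^{kD}$.

Fix a smooth radial function $\psi$, strictly decreasing in $|y|$, with $\psi=2-|y|^2$ for $|y|\le1$ and $\psi=e^{-|y|}$ for $|y|\ge2$. Put $\phi(y)=\psi(y/2)-\psi(y)$. This function is positive for $y\ne0$ and equals $\frac34|y|^2$ on $B_1$. Because $m\ge3$, for $|\alpha|=m$ we have

$$|\partial^\alpha\psi|\le C\psi,\qquad|\partial^\alpha\phi|\le C\phi,\qquad\min\{1,|y|^2\}\,\psi\le C\phi. \tag{9}$$

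Let $\psi_k=\psi(\cdot/R_k)$, $\phi_k=\phi(\cdot/R_k)$ and $M_k=\int_{\{s<\tau_k\}}\psi_k\,d\nu$.

Lemma 6 with $\rho=1$ gives $\nu(Q(R,R^m))\le C_1R^n$ for large $R$. By (6) and (7), all measures of the triple have polynomial growth in $x$ on bounded time intervals. We may therefore use $\psi_k$ and $\phi_k$ as spatial test functions. The same bound gives, for large $k$,

$$0<M_k\le C\tau_k^{n/m}\le CL^{n/m}2^{knD/m}. \tag{10}$$

Since $\psi_{k+1}=\psi_k+\phi_k$,

$$\Delta_k:=M_{k+1}-M_k=\int_{\{s<\tau_{k+1}\}}\phi_k\,d\nu+\int_{\{\tau_k\le s<\tau_{k+1}\}}\psi_k\,d\nu. \tag{11}$$

Let $\chi$ be $\psi_k$ or $\phi_k$. Let $\mathcal V$ and $\mathcal N$ be the projections of the measures $\chi v$ and $\chi\nu$ onto the $s$-axis. From (5), (9) and (6) at the level $\sigma_k$,

$$|\mathcal V'-\mathcal N|\le C_2\big(\mathcal V/\tau_k+\mathcal N/L\big)$$

as measures, with $C_2$ independent of $k$ and $L$. In particular, $\mathcal V$ is a function of locally bounded variation that vanishes for $s<0$. If $L\ge2C_2$, then

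$$(e^{C_2s/\tau_k}\mathcal V)'\ge\tfrac12\mathcal N,\qquad(e^{-C_2s/\tau_k}\mathcal V)'\le\tfrac32\mathcal N .$$

Hence $c\,\mathcal N([0,s))\le\mathcal V(s)\le C\,\mathcal N([0,s))$ for a.e. $s\in(0,2\tau_k)$.

Put $S_k=\mathbb R^n\times(\tau_k,2\tau_k)$. Using (11), we obtain

$$\int_{S_k}\psi_k\,dv\ge c\tau_kM_k,\qquad\int_{S_k}\phi_k\,dv\le C\tau_k\Delta_k,\qquad\int_{S_k}\psi_k\,d\nu\le\Delta_k, \tag{12}$$

with constants independent of $k$ and $L$.

The first and third inequalities in (12), with (6) at the level $\sigma_k$, give

$$M_k\le CR_k^n\sigma_k+\frac{C_3}{L}M_{k+1},$$

where $C_3$ is independent of $L$. Fix $L\ge\max\{1,2C_2\}$ with $C_3/L\le2^{-1-nD/m}$, and iterate this inequality. The remainder tends to zero by (10). Since $D\ge m$ and $\sigma_k$ decreases, we get

$$M_k\le C\,2^{nk}\sigma_k. \tag{13}$$

**Step 3: growth of $M_k$.** Let $\rho>0$ and $0<r\le R_k$. Split the first integral in (12) at $|x|=r$. Use (6) inside this ball and the last inequality of (9) outside it. Then

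$$c\tau_kM_k\le C\rho r^n\tau_k+\frac{C\Delta_k}{h(\rho)}+C\frac{R_k^2}{r^2}\tau_k\Delta_k .$$

Take $r=\min\{R_k,\varepsilon(M_k/\rho)^{1/n}\}$, with $\varepsilon$ so small that the first term on the right is absorbed. Define

$$X_k(\rho)=4^{-k}\rho^{-2/n},\qquad Y_k(\rho)=\frac{h(\rho)}{h(\sigma_k)} .$$

We find that $\Delta_k/M_k\ge c\min\{1,M_k^{2/n}X_k(\rho),Y_k(\rho)\}$.

For $\rho\le\sigma_k$ we have $Y_k\le1$. For $\rho\ge\sigma_k$, (13) gives $M_k^{2/n}X_k\le C$. Therefore

$$\min\{1,\Delta_k/M_k\}\ge c\min\{M_k^{2/n}X_k(\rho),\,Y_k(\rho)\}\qquad\text{for all }\rho>0. \tag{14}$$

**Step 4: summation.** Let $\zeta_j$ be the unique solution of $X_j(\zeta)=Y_j(\zeta)$, that is, of $\zeta^{2/n}h(\zeta)=4^{-j}h(\sigma_j)$. Then $\zeta_j$ decreases to $0$. Put $\beta_j=X_j(\zeta_j)$.

Fix a large $k_0$. For $k\ge k_0$ set

$$i_k=\Big\lfloor\frac1{2n}\log_2\frac{M_k}{M_{k_0}}\Big\rfloor,\qquad j(k)=k-i_k .$$

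The sequence $i_k$ is non-negative and non-decreasing, and $4^{i_k}$ is comparable to $M_k^{1/n}$. By (13), $i_k\le k/2+C$. Thus $j(k)\to\infty$ and $j(k+1)\le j(k)+1$, so $j(k)$ takes every sufficiently large integer value.

At $\rho=\zeta_{j(k)}$ we have

$$X_k=4^{-i_k}\beta_{j(k)},\qquad Y_k\ge2^{mi_k}\beta_{j(k)}\ge4^{i_k}\beta_{j(k)}.$$

So (14) gives, for large $k$,

$$\beta_{j(k)}\le CM_k^{-1/n}\min\{1,\Delta_k/M_k\}\le C\big(M_k^{-1/n}-M_{k+1}^{-1/n}\big).$$

Hence $\sum_j\beta_j<\infty$.

For $\zeta_{j+1}\le\rho\le\zeta_j$, take $\sigma=\sigma_j$ in the definition of $\Gamma$. This gives

$$\Gamma(\rho)\le X_j(\rho)+Y_j(\rho)\le2X_j(\rho)=8X_{j+1}(\rho).$$

Thus $\int_{\zeta_{j+1}}^{\zeta_j}\Gamma\,d\rho/\rho\le4n\beta_{j+1}$, and (D) fails. ∎

**Proof of Theorem 1(b).** We derive decay from the Liouville theorem by compactness, a general principle used for example in [7].

Fix $0<\kappa<f_\infty$ and suppose that $u$ does not stabilize. Then there are $R_0,\varepsilon>0$ and good times $T_j\to\infty$ with $\int_{B_{R_0}}u(x,T_j)\,dx\ge\varepsilon$.

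Let $(v_j,a_j,\nu_j)$ be given by Lemma 5 at time $T_j$. For each large $R$, this is a $\kappa$-triple in $Q(2R,2R^m)$ once $j$ is large enough. Lemma 6 then gives $\nu_j(Q(R,R^m))\le C_1R^n$. By (6) and (7), the measures $v_j$ and $a_j$ are also locally bounded, uniformly in large $j$.

A diagonal subsequence converges vaguely on $\mathbb R^{n+1}$. Conditions (5) and (6) pass to the limit, so the limit is a $\kappa$-triple in $\mathbb R^{n+1}$. For the compact set $K=\overline B_{R_0}\times\{0\}$ we have $\nu(K)\ge\limsup_j\nu_j(K)\ge\varepsilon$. This contradicts Theorem 7. ∎

**Remark.** Take a non-negative global weak solution of $u_t-\operatorname{Div}a\ge g(u)$ with non-negative initial data, and extend it by zero to $t<0$. This gives a $1$-triple with $\nu\ge g(u)$. So for non-negative solutions and $p\ge1$, Theorem 7 also improves the first-order-in-time case of [3, Theorem 2], replacing (2) by (D).

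## 5. Proof of Theorem 2

Put $G(y)=g(y^{1/p})/g(1)$. Let $\Phi(z)=e^z$ for $z\le0$. Continue $\Phi$ to the right as a maximal solution of

$$\Phi^{(m)}=G(\Phi),\qquad\Phi(0)=\dots=\Phi^{(m-1)}(0)=1 .$$

Then $\Phi\in C^m$, and $\Phi,\dots,\Phi^{(m)}$ are positive and non-decreasing.

The link between (KO) and this ODE goes back to Kiguradze and Kvinikadze; see [3, Remark 1], where it gives stationary examples with $f\equiv1$. We include a proof that $\Phi$ is global. The Landau–Kolmogorov inequality

$$\|\Phi'\|_\infty\le C\|\Phi\|_\infty^{1-1/m}\|\Phi^{(m)}\|_\infty^{1/m}$$

on $(-\infty,z]$ gives $\Phi'\le C\Phi^{1-1/m}G(\Phi)^{1/m}$ for $z\ge0$. Hence

$$\int_1^{\Phi(z)}y^{1/m-1}G(y)^{-1/m}\,dy\le Cz .$$

The integral over $(1,\infty)$ diverges, because (KO) fails. So $\Phi$ and its derivatives stay bounded on bounded intervals, and $\Phi$ is defined on all of $\mathbb R$.

Choose

$$F(t)=Ce^t+\sum_{j\ge1}e^{k_j(t-j+1)},$$

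with $C$ and the strictly increasing positive integers $k_j$ so large that $F'(t)\ge\max\{1,p\,g(1)f_0(t)\}$ for $t\ge0$. The function $F$ is smooth on $\mathbb R$, and $F^{(l)}\ge F'>0$ for all $l\ge1$. Set

$$y=x\cdot\xi_0,\qquad\Xi=F(y+t)-F(t),\qquad u=\Phi(\Xi)^{1/p}.$$

Then $P(\partial_x)u^p=\partial_y^m\Phi(\Xi)$, and $u\ge1$ for $y\ge0$.

Both $\Xi_t=F'(y+t)-F'(t)$ and $\Phi(\Xi)-1$ have the sign of $y$. Therefore

$$u_t=\tfrac1p\Phi^{1/p-1}\Phi'\,\Xi_t\le\tfrac1p\Phi'\,\Xi_t,$$

and so

$$\Phi'(\Xi)F'(y+t)-u_t\ge\tfrac1pF'(t)\Phi'(\Xi). \tag{15}$$

All terms in Faà di Bruno's formula for $\partial_y^m\Phi(\Xi)$ are non-negative. One of them is $\Phi'(\Xi)F^{(m)}(y+t)\ge\Phi'(\Xi)F'(y+t)$. There are three cases.

- If $y\le0$, then $\Phi'=\Phi\ge G(\Phi)$ by (G).
- If $y>0$ and $m=1$, then $\Phi'=G(\Phi)$.
- If $y>0$ and $m\ge2$, the formula contains the further term $\Phi^{(m)}(\Xi)F'(y+t)^m\ge F'(t)G(\Phi)$.

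In each case, (15) gives

$$P(\partial_x)u^p-u_t\ge\tfrac1pF'(t)G(\Phi)\ge f_0(t)g(u).\qquad∎$$

The construction of $\Phi$ only requires $g$ to be continuous, non-decreasing and positive on $(0,\infty)$, with (KO) false. For any such $g$, including those with $g(0)>0$, take $\Xi=e^{2y+t}$ instead. Then $u\ge1$ and $u_t\le\Xi\Phi'(\Xi)$. The same expansion gives

$$P(\partial_x)u^p-u_t\ge\Xi^m g(u)/g(1),$$

and here $f_\infty=\infty$. So (KO) is necessary for every $g$ considered in [1].

## 6. Proof of Theorem 3

### 6.1. Reduction to a single pulse

A *pulse* is a pair of measurable functions $v\ge0$ and $a$ on $\mathbb R^{n+1}$, vanishing for $s<0$, with the following properties.

- **(P1)** For some $c,C>0$, we have $v_s+\operatorname{Div}a\ge c\,g(cv)$ in distributions and $|a|\le Cv^p$.
- **(P2)** The function $v$ is bounded, and $\sup_xv(x,s)\to0$ as $s\to\infty$. The set $\{v>0,\ s\le S\}$ is bounded for each $S$.
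- **(P3)** There is a positive non-decreasing function $r(s)\to\infty$ such that, for each $S$, $v$ has a positive lower bound on $\{0\le s\le S,\ |x|<r(s)\}$.

**Lemma 8.** If a pulse exists, the conclusion of Theorem 3 holds.

*Proof.* Replace $v$ and $a$ by

$$\varepsilon v(\ell_1x,\ell_2s)\quad\text{and}\quad\varepsilon\ell_2\ell_1^{-m}a(\ell_1x,\ell_2s),$$

where $\varepsilon=c/3$, $\ell_2=\kappa/(c\varepsilon)$, and $\ell_1$ is large. We may then assume that $v_s+\operatorname{Div}a\ge\kappa g(3v)$ and $|a|\le Av^p$.

For $t>0$ put $u_l(x,t)=v(x,T_l-t)$, with $T_1=1$. By (P2) and (P3), we can choose $T_{l+1}\ge T_l+1$ and $\delta_l>0$ inductively so that

$$u_{l+1}\le2^{-l}\min\{1,\delta_1,\dots,\delta_{l-1}\}\ \text{ for }t\le T_l,\qquad u_{l+1}\ge\delta_l\ \text{ on }\{u_l>0\}.$$

The series $u=\sum_lu_l$ and $b=\sum_la(x,T_l-t)$ converge uniformly for bounded $t$. Also $|b|\le A\sum_l u_l^p\le Au^p$.

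At a point where $u>0$, let $l$ be the first index with $u_l>0$. Then $\sum_{i\ge l+2}u_i\le\delta_l\le u_{l+1}$, so $u\le3\max_iu_i$. Thus $u$ is bounded, and

$$\operatorname{Div}b-u_t\ge\kappa\sum_lg(3u_l)\ge\kappa g(u).$$

Take $c_\alpha=b_\alpha/u^p$ where $u>0$, and $c_\alpha=0$ elsewhere. By (P3), $u$ has a positive lower bound on $B_{r(0)}\times(T_l-1,T_l)$ that does not depend on $l$. So $u$ does not stabilize. ∎

### 6.2. A pulse for $m\le2$

For $s\ge0$ let

$$r=(1+s)^{1/D},\qquad w=r^{-n}\mathbf 1_{B_r},\qquad M(s)=\exp\int_0^sh(r(s')^{-n})\,ds' .$$

Since (D) fails,

$$\int_0^\infty h(r^{-n})\,ds=D\int_1^\infty\omega(r^{-n})\,\frac{dr}{r}<\infty,$$

so $M$ is bounded.

For $s>0$ we have $w_s+(r'/r)\operatorname{div}(xw)=0$ in distributions. Also $xw=\nabla\big[\tfrac12(|x|^2-r^2)w\big]$. For both $m=1$ and $m=2$, it follows that $w_s+\operatorname{Div}\tilde a=0$ with

$$|\tilde a|\le r^{m-1}r'w\le w^p.$$

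Put $v=Mw$ and $a=M\tilde a$. The jump at $s=0$ is non-negative, so

$$v_s+\operatorname{Div}a\ge M'w=Mg(w)\ge g(v/\sup M).$$

This proves (P1), and (P2) and (P3) are immediate.

### 6.3. Spreading mass when $m\ge3$

For a function $F$ on $\mathbb R^n$, write $F_i(x)=2^{-in}F(2^{-i}x)$. Fix a radial function $V\in C_c^\infty(B_2)$ with $V\ge0$, $\int V=1$ and $V>0$ on $\overline B_1$. For integers $k\ge j+2$ put

$$W=\sum_{i=j+2}^k4^{j-i}\,2^{m(i-k)}\,V_i .$$

Since $m\ge3$,

$$\int W\le2\cdot4^{j-k},\qquad W\le C2^{-jn},\qquad W\ge c\,4^{j-k}2^{-kn}\ \text{ on }B_{2^k}. \tag{16}$$

The next lemma uses the small extra mass $W$ to turn $V_j$ into $V_{j+1}$.

**Lemma 9.** Let $\tau=2^{mk}\sigma^{1-p}$, and suppose that either

- (i) $\sigma=4^{j-k}2^{-kn}$, or
- (ii) $n\ge2$ and $\sigma\ge2^{-jn}$.

Then there are $Z,b,b'\in C_c^\infty(B_{2^k})$ with $0\le Z\le C_*\sigma$, and $Z=0$ in case (i), such that

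$$V_{j+1}-V_j+\operatorname{Div}b\ge-C_*W,\qquad|b|\le C_*\tau(W+Z)^p,$$

$$\operatorname{Div}b'\ge Z-C_*W,\qquad|b'|\le C_*\tau W^p .$$

The constant $C_*$ is independent of $j$, $k$ and $\sigma$.

*Proof.* We first recall a standard decomposition. Let $B$ be a ball, and let $\vartheta\in C_c^\infty(B)$ have integral $1$. By the Poincaré lemma with compact supports, every $F\in C_c^\infty(B)$ is $(\int F)\vartheta$ plus the divergence of a field in $C_c^\infty(B)$. Iterating gives

$$F=\sum_{|\beta|<m}c_\beta\partial^\beta\vartheta+\operatorname{Div}b^F,\qquad b^F\in C_c^\infty(B).$$

If the moments of $F$ of order less than $l\le m$ vanish, then testing with monomials shows that $c_\beta=0$ for $|\beta|<l$.

Now fix $\vartheta\in C_c^\infty(B_1)$ with integral $1$ and with vanishing moments of orders $1,\dots,m-1$. The moments of $V_1-V_0$ of orders $0$ and $1$ vanish. Hence

$$V_1-V_0=\sum_{2\le|\beta|<m}c_\beta\partial^\beta\vartheta_2+\operatorname{Div}b^0,\qquad\partial^\beta(\vartheta_{-1}-\vartheta_0)=\operatorname{Div}b^\beta,$$

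with $b^0\in C_c^\infty(B_4)$ and $b^\beta\in C_c^\infty(B_1)$.

Rescaling and telescoping give $V_{j+1}-V_j+\operatorname{Div}\bar b=E$, where

$$E=\sum_\beta c_\beta2^{j|\beta|}\partial^\beta\vartheta_k,\qquad-\bar b=2^{jm}b^0_j+\sum_\beta c_\beta\sum_{i=j+3}^k2^{(j-i)|\beta|}2^{im}b_i^\beta .$$

Both are supported in $B_{2^k}$. Since $|\beta|\ge2$ in these sums,

$$|E|\le CW,\qquad|\bar b|\le C2^{mk}W=C\tau\sigma^{p-1}W. \tag{17}$$

In case (i), (16) gives $\sigma\le CW$ on $B_{2^k}$. So we can take $b=\bar b$, $b'=0$ and $Z=0$.

In case (ii) we concentrate the flux on thin layers where the density is about $\sigma$. This is the lamination device of homogenization and convex integration.

The $m$th powers of linear forms span the homogeneous polynomials of degree $m$. So there is a fixed finite set of unit vectors $\mathbf e$ with

$$\operatorname{Div}\bar b=\sum_{\mathbf e}\partial_{\mathbf e}^mb_{\mathbf e},$$

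where each $b_{\mathbf e}$ is a fixed linear combination of the $\bar b_\alpha$. Since $n\ge2$, we can choose a unit vector $\mathbf e'\perp\mathbf e$ for each $\mathbf e$.

Fix non-negative $\pi,\tilde\pi\in C_c^\infty(-\frac12,\frac12)$ with $\int\pi=1$, $\tilde\pi\le1$, and $\tilde\pi=1$ on $\operatorname{supp}\pi$. On $B_{2^k}$ put $d=W/(W+\sigma)\in(0,1)$. Define smooth functions, $1$-periodic in $z$, by

$$\Pi(x,z)=d^{-1}\pi(z/d),\qquad\tilde\Pi(x,z)=d^{-1}\tilde\pi(z/d)\qquad(|z|\le\tfrac12).$$

The mean of $\Pi$ in $z$ is $1$, and that of $\tilde\Pi$ is at most $1$.

Take $\chi\in C_c^\infty(B_{2^k})$ with $0\le\chi\le1$ and $\chi=1$ on $\operatorname{supp}\bar b$. For large $N$ set

$$\hat b_{\mathbf e}=b_{\mathbf e}\,\Pi(x,N\mathbf e'\cdot x),\qquad Z=\chi W\sum_{\mathbf e}\tilde\Pi(x,N\mathbf e'\cdot x).$$

We have $W/d=W+\sigma\le C\sigma$, so $Z\le C\sigma$. Wherever $\hat b_{\mathbf e}\ne0$ we have $Z\ge W+\sigma$. At such points (17) gives

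$$|\hat b_{\mathbf e}|\le C\tau\sigma^{p-1}(W+\sigma)\le C\tau Z^p. \tag{18}$$

Let $F(x,z)$ be smooth, $1$-periodic in $z$ with mean $\bar F(x)$, and compactly supported in $x\in B_{2^k}$. Let $H$ be the periodic mean-zero solution of $\partial_z^mH=F-\bar F$. Then

$$F(x,N\mathbf e'\cdot x)=\bar F(x)+\partial_{\mathbf e'}^m\big[N^{-m}H(x,N\mathbf e'\cdot x)\big]+O(1/N).$$

Apply this to $F=\chi W\tilde\Pi$ and to $F=\partial_{\mathbf e}^m(b_{\mathbf e}\Pi)$, where the derivative is taken at fixed $z$. In the second case $\bar F=\partial_{\mathbf e}^mb_{\mathbf e}$, and $F(x,N\mathbf e'\cdot x)=\partial_{\mathbf e}^m\hat b_{\mathbf e}$ because $\mathbf e'\perp\mathbf e$.

Expanding the directional derivatives, write $\sum_{\mathbf e}\partial_{\mathbf e}^m\hat b_{\mathbf e}=\operatorname{Div}\hat b$. We obtain

$$\operatorname{Div}\hat b=\operatorname{Div}\bar b+\operatorname{Div}b''+O(1/N),\qquad Z=\bar Z+\operatorname{Div}b'+O(1/N),$$

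where $\bar Z\le CW$ and $b',b''=O(N^{-m})$.

All these terms are supported in $B_{2^k}$, where $W$ has a positive lower bound. Choose $N$, depending on $j,k,\sigma$, so large that the errors are at most $W$ in absolute value and $|b'|,|b''|\le\tau W^p$. By (17) and (18), the functions $Z$, $b=\hat b-b''$ and $b'$ have the required properties. ∎

### 6.4. A pulse for $m\ge3$

**Choice of parameters.** For $j\ge j_0$ we choose integers $k_j\ge j+2$ and numbers $\sigma_j\to0$, and put $\tau_j=2^{mk_j}\sigma_j^{1-p}$. We require

$$\sum_j\big(4^{j-k_j}+\tau_jh(2^{-jn})\big)<\infty. \tag{19}$$

We also require either case (i) of Lemma 9 for all $j$, or case (ii) together with $\tau_jh(\sigma_j)\le2^m$ for all $j$.

*Under hypothesis (b),* put $\omega_j=\omega(2^{-jn})$. By (3), $\sum\omega_j^{\theta_0}<\infty$. Let $k_j$ be the least integer with $4^{j-k_j}\le\omega_j^{\theta_0}$, and take $\sigma_j$ as in (i). Then

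$$\tau_jh(2^{-jn})=2^{(k_j-j)(m+(n+2)(p-1))}\,\omega_j\le C\omega_j^{\theta_0},$$

so (19) holds. This also covers hypothesis (a) when $p=1$, since then $\Gamma\ge\omega^{\theta_0}$ by (4).

*Under hypothesis (a) with $n\ge2$,* statement (3) lets us choose $\sigma_j$ with

$$\sum_j\Big(4^jq(\sigma_j)^{2/m}+\frac{h(2^{-jn})}{h(\sigma_j)}\Big)<\infty .$$

Both terms tend to zero. Hence $\sigma_j\to0$, and $\sigma_j\ge2^{-jn}$ for large $j$. Let $k_j$ be the least integer with $2^{-mk_j}\le q(\sigma_j)$. Then $\tau_jh(\sigma_j)=2^{mk_j}q(\sigma_j)\le2^m$, and (19) follows.

In both cases $k_j-j\to\infty$ and $\tau_j\to\infty$. All requirements hold once $j_0$ is large.

**Construction.** Let $W^j,Z^j,b^j,b'^j$ be the functions of Lemma 9 for $(j,k_j,\sigma_j)$. Define $w^{j_0}=V_{j_0}$ and

$$w^{j+1}=w^j+c_j(V_{j+1}-V_j)+c_j(1+4C_*)W^j,$$

where $c_j$ is the coefficient of $V_j$ in $w^j$.

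By induction, $w^j$ is a finite combination of the $V_i$ with $i\ge j$, its coefficients are non-negative, and $c_j\ge1$. By (16),

$$\int w^{j+1}\le(1+C4^{j-k_j})\int w^j.$$

So (19) gives $c_j\le\int w^j\le C$ and $w^j\le C2^{-jn}$.

Let $s_{j_0}=0$ and $s_{j+1}=s_j+\tau_j$. For $s_j\le s<s_{j+1}$, put $\xi=(s-s_j)/\tau_j$ and $\eta(\xi)=\min\{2\xi,1\}$, and define

$$\begin{aligned}
\bar w&=w^j+c_j\eta\,(V_{j+1}-V_j)+c_j(1+4C_*\xi)W^j,\\
w&=\bar w+c_j(1-\xi)Z^j,\\
\tilde a&=\frac{c_j}{\tau_j}\big(\eta'b^j+2b'^j\big).
\end{aligned}$$

Extend $w$ and $\tilde a$ by zero for $s<0$. The jumps of $w$ at the times $s_j$ are non-negative. Between these times, Lemma 9 and $0\le\eta'\le2$ give

$$\frac{\tau_j}{c_j}\big(w_s+\operatorname{Div}\tilde a\big)\ge-2C_*W^j+4C_*W^j-Z^j+2(Z^j-C_*W^j)=Z^j .$$

We also have

$$(1-\eta)V_j+\eta V_{j+1}+W^j+(1-\xi)Z^j\le w\le C(2^{-jn}+\sigma_j). \tag{20}$$

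Since $\eta'=0$ for $\xi>1/2$, Lemma 9 and (20) imply $|\tilde a|\le Cw^p$.

Let $M$ be continuous, with $M(0)=1$ and $M'=h(2^{-jn})M$ on $(s_j,s_{j+1})$. It is bounded by (19). Put $v=Mw$ and $a=M\tilde a$. Then $|a|\le Cv^p$, all jumps of $v$ are non-negative, and on $(s_j,s_{j+1})$,

$$v_s+\operatorname{Div}a\ge h(2^{-jn})\,\bar w+Z^j/\tau_j .$$

Choose $\varepsilon\in(0,1]$, independent of $j$, with $\varepsilon\bar w\le2^{-jn}$ and $\varepsilon Z^j\le\sigma_j$. For small $c>0$ we have $cv\le\max\{\varepsilon\bar w,\varepsilon Z^j\}$. Therefore

$$g(cv)\le h(2^{-jn})\,\bar w+h(\sigma_j)Z^j\le2^m\big(h(2^{-jn})\,\bar w+Z^j/\tau_j\big).$$

The last step uses $Z^j=0$ in case (i), and $\tau_jh(\sigma_j)\le2^m$ in case (ii). This proves (P1).

Each stage has compact support, and $s_j\to\infty$. So (20) gives (P2), and also (P3) with $r(s)=2^j$ on $[s_j,s_{j+1})$. Lemma 8 completes the proof of Theorem 3. ∎
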